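# Extremes of nonhomogeneous Gaussian random fields via the Laplace transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dębicki, Hashorva and Ji on the exact tail asymptotics of the supremum of a planar Gaussian field whose variance is maximal along a segment. The Laplace transform of the supremum is compared directly with the expectations that define the Pickands and Piterbarg constants, and an elementary Tauberian lemma returns the tail. Neither the Pickands lemma nor double-sum estimates are needed, and one argument covers all seven cases. The Hölder assumption of the original theorem is removed, and two of its constants are corrected.

## 1. Introduction

Let $B_\alpha$, $\alpha\in(0,2]$, be a fractional Brownian motion (fBm) on $\mathbb R$, normalized by $B_\alpha(0)=0$ and $\mathbb E(B_\alpha(t)-B_\alpha(s))^2=|t-s|^\alpha$. The Shepp statistics of $B_\alpha$ are suprema of the field $B_\alpha(s+t)-B_\alpha(s)$. On a rectangle, the variance $t^\alpha$ of this field is maximal along a whole side, so the classical theorems for homogeneous fields and for an isolated point of maximal variance [14, 15] do not apply.

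Dębicki, Hashorva and Ji [6] treated such fields in the following setting. Let $X$ be a centered Gaussian field with a.s. continuous paths on $\mathbf E=[0,S]\times[0,T]$, where $S,T>0$, and let $r$ be its correlation function.

**Assumption A1.** The standard deviation of $X(s,t)$ is a positive function $\sigma(t)$ of $t$ alone, whose only maximum point is $T$. For some $b,\beta>0$,
$$\sigma(t)=1-b(T-t)^\beta(1+o(1)),\qquad t\uparrow T.$$

**Assumption A2.** For some $a_1,a_2>0$, $a_3\ne0$ and $\alpha_1,\alpha_2\in(0,2]$,
$$1-r(s,t,s',t')=\big(|a_1(s-s')|^{\alpha_1}+|a_2(t-t')+a_3(s-s')|^{\alpha_2}\big)(1+o(1))$$
uniformly in $s,s'\in[0,S]$, as $|s-s'|\to0$ and $t,t'\uparrow T$. Moreover, $r(s,T,s',T)<1$ for $s\neq s'$.

In [6] the last inequality is required on a strip around $t=T$, and a Hölder condition, A3, is also imposed. We need neither.

The main result of [6], its Theorem 2.2, is proved there by the double-sum method. The domain is cut into cells that shrink as the level $u$ grows. A Pickands–Piterbarg lemma, or a theorem on homogeneous fields, is applied to each cell. Joint exceedances are then estimated separately for adjacent, nearby and distant cells. The uniform version of the method [7] and Liu's extension of the theorem to curves [12] follow the same scheme. For stationary processes there are also proofs by sojourn times [2] and by discretization [1].

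Our proof uses no shrinking cells. To see the idea, let $\xi$ be a stationary Gaussian process of unit variance with correlation $1-|t|^\alpha(1+o(1))$, and let $M$ be its maximum on a short but fixed interval $[0,\delta]$. The quantity $\mathbb Ee^{uM-u^2/2}$ is monotone in the variances of the increments. Comparison with fBm therefore gives, for every $u>0$,
$$\mathcal H_\alpha\big[0,(1-\varepsilon)^{1/\alpha}\delta u^{2/\alpha}\big]\le \mathbb Ee^{uM-u^2/2}\le \mathcal H_\alpha\big[0,(1+\varepsilon)^{1/\alpha}\delta u^{2/\alpha}\big],$$
where $\mathcal H_\alpha[0,\ell]$ is defined in Section 2. The asymptotics of both bounds are given by the definition of the Pickands constant. Finally, when the middle term grows like a power of $u$, it is equivalent to $\mathbb P(M>u)/\Psi(u)$, where $\Psi=1-\Phi$ is the standard normal tail.

Both ingredients have earlier sources. The principle that the Laplace transform determines the exact tail of a Gaussian supremum is due to Lifshits [11], and Lemma 2.2 should be regarded as a special case of it. The functional in Lemma 2.1 is a weighted Wills functional, which Vitale [17] used to bound Gaussian tails from above. For its dependence on increments alone see [9], and for its monotonicity see [4], [5, Theorem 3.1] and [13]. (An untypeset passage in the arXiv source of [5] combines these facts into an upper tail bound of non-sharp order.) Our contribution is to obtain sharp two-sided asymptotics from these tools, and we know of no earlier proof of a Pickands-type theorem by this route. We prove both lemmas, so that the only substantial result quoted in the proof is the Gaussian isoperimetric inequality.

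Organization of the paper: Section 2 states three lemmas and the theorem, and explains the corrections. The proofs are in Section 3, except for two standard computations, which are in the Appendix.

## 2. Main results

Throughout, $N$ is a standard normal variable independent of all fields, and $\sim$ denotes asymptotic equivalence. The Pickands and Piterbarg constants are
$$\mathcal H_\alpha=\lim_{\ell\to\infty}\frac{\mathcal H_\alpha[0,\ell]}{\ell},\qquad \mathcal H_\alpha[0,\ell]=\mathbb E\sup_{t\in[0,\ell]}e^{\sqrt2B_\alpha(t)-t^\alpha},$$
$$\mathcal P_\alpha^b=\lim_{m\to\infty}\mathbb E\sup_{t\in[0,m]}e^{\sqrt2B_\alpha(t)-(1+b)t^\alpha}.$$
The classical fact that $0<\mathcal H_\alpha<\infty$ is reproved in the Appendix.

Call $w:\mathbb R^2\to[0,\infty)$ a *weight* if it is positive and continuous on a compact set $K$ and vanishes outside $K$. For a centered continuous Gaussian field $\xi$ on $K$, put
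$$\mathcal W(\xi,w)=\mathbb E\sup_{z\in K}w(z)\,e^{\xi(z)-\frac12\operatorname{Var}\xi(z)}.$$

**Lemma 2.1.** *Let $\xi,\zeta$ be two such fields. If $\mathbb E(\xi(z)-\xi(z'))^2\le\mathbb E(\zeta(z)-\zeta(z'))^2$ for all $z,z'\in K$, then $\mathcal W(\xi,w)\le\mathcal W(\zeta,w)$.*

**Lemma 2.2.** *Let $M$ be the maximum of a centered continuous Gaussian field on a compact set, with variance at most $1$. If $\mathbb Ee^{uM-u^2/2}\sim Cu^\kappa$ as $u\to\infty$ for some $C,\kappa>0$, then $\mathbb P(M>u)\sim Cu^\kappa\Psi(u)$.*

We shall compare $X$ with a model field. Let $p,q\in(0,2]$, $c_1,c_2>0$ and $c_3\in\mathbb R$, where **$c_3=0$ unless $p=q$**. With independent fBm's $\tilde B_p$ and $B_q$, set
$$Y(s,t)=\tilde B_p(c_1s)+B_q(c_2t-c_3s),\qquad \rho(s,t)=|c_1s|^p+|c_2t-c_3s|^q .$$
Thus $\mathbb E(Y(z)-Y(z'))^2=\rho(z-z')$. Define
$$\mathcal H_Y^\gamma[\ell,m]=\mathbb E\sup_{[0,\ell]\times[0,m]}e^{\sqrt2Y(s,t)-\rho(s,t)-\gamma t^\beta},\qquad \mathcal M_{Y,\beta}^\gamma=\lim_{m\to\infty}\lim_{\ell\to\infty}\frac{\mathcal H_Y^\gamma[\ell,m]}{\ell}.$$

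**Lemma 2.3.** *For fixed $\ell,m,b>0$, as $u\to\infty$,*
$$G_u(\ell,m,b):=\mathbb E\sup_{[0,\ell]\times[0,m]}e^{\sqrt2uY(s,t)-u^2\rho(s,t)-bu^2t^\beta}\sim\ell\,\mathcal C(b)\,u^\kappa,$$
*where $\kappa=2/p+(2/q-2/\beta)_+$ and*
$$\mathcal C(b)=\begin{cases}c_1c_2\,\mathcal H_p\mathcal H_q\,\Gamma(1/\beta+1)\,b^{-1/\beta},&\beta>q,\\ \mathcal M_{Y,\beta}^b,&\beta=q,\\ (c_1^p+|c_3|^p)^{1/p}\,\mathcal H_p,&\beta<q.\end{cases}$$
*The function $\mathcal C$ is positive, finite and continuous on $(0,\infty)$. If $\beta=q$ and $c_3=0$, then $\mathcal C(b)=c_1\mathcal H_p\mathcal P_q^{bc_2^{-q}}$.*

For $\alpha_1=\alpha_2$, write $Y_1(s,t)=\tilde B_{\alpha_1}(a_1s)+B_{\alpha_2}(a_2t-a_3s)$, as in [6].

**Theorem 2.4.** *Under Assumptions A1 and A2,*
$$\mathbb P\Big(\sup_{\mathbf E}X>u\Big)=S\,\mathcal C\,u^\kappa\,\Psi(u)(1+o(1)),\qquad u\to\infty,$$
*where $\mathcal C\in(0,\infty)$ and $\kappa$ are as follows.*

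| Case | Condition | $\mathcal C$ | $\kappa$ |
|---|---|---|---|
| (i) | $\beta>\max(\alpha_1,\alpha_2)$ | $a_1a_2\mathcal H_{\alpha_1}\mathcal H_{\alpha_2}\Gamma(1/\beta+1)b^{-1/\beta}$ | $2/\alpha_1+2/\alpha_2-2/\beta$ |
| (ii) | $\beta=\alpha_1=\alpha_2$ | $\mathcal M^b_{Y_1,\alpha_1}$ | $2/\alpha_1$ |
| (iii) | $\beta=\alpha_2>\alpha_1$ | $a_1\mathcal P_{\alpha_2}^{ba_2^{-\alpha_2}}\mathcal H_{\alpha_1}$ | $2/\alpha_1$ |
| (iv) | $\beta<\alpha_1=\alpha_2$ | $(a_1^{\alpha_1}+\lvert a_3\rvert^{\alpha_1})^{1/\alpha_1}\mathcal H_{\alpha_1}$ | $2/\alpha_1$ |
| (v) | $\beta<\alpha_2$, $\alpha_1<\alpha_2$ | $a_1\mathcal H_{\alpha_1}$ | $2/\alpha_1$ |
| (vi) | $\beta=\alpha_1>\alpha_2$ | $\lvert a_3\rvert\,\mathcal P_{\alpha_1}^{b(\lvert a_3\rvert/(a_1a_2))^{\alpha_1}}\mathcal H_{\alpha_2}$ | $2/\alpha_2$ |
| (vii) | $\beta<\alpha_1$, $\alpha_2<\alpha_1$ | $\lvert a_3\rvert\,\mathcal H_{\alpha_2}$ | $2/\alpha_2$ |

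**Remark 2.5.** This is Theorem 2.2 of [6] with two corrections. There the leading factor is printed as $a_1a_2$ instead of $a_1$ in (iii), and as $a_1$ instead of $|a_3|$ in (vi). The corrected constants have the form found in [12]. The following example shows, independently of our proof, that the printed ones cannot hold in general.

**Example 2.6.** Let $X(s,t)=e^{-b(T-t)^\beta}Z(s,t)$, where $Z$ is homogeneous with covariance $\exp(-|a_1s|^{\alpha_1}-|a_2t+a_3s|^{\alpha_2})$. All the assumptions of [6] hold. Pickands' theorem [14, 15], applied on the line $t=T$, shows that $\mathcal C\ge a_1\mathcal H_{\alpha_1}$ in case (iii) and $\mathcal C\ge|a_3|\mathcal H_{\alpha_2}$ in case (vi).

In case (iii), take $b=a_2^{\alpha_2}$. The printed constant is $a_1a_2\mathcal P^1_{\alpha_2}\mathcal H_{\alpha_1}$, which violates the bound for small $a_2$. In case (vi), take $b=(a_1a_2/|a_3|)^{\alpha_1}$. The printed constant is $a_1\mathcal P^1_{\alpha_1}\mathcal H_{\alpha_2}$, which violates the bound for small $a_1$.

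## 3. Proofs

We use the Gaussian isoperimetric inequality [3, 16] in the following form. If $M$ is the maximum of a centered continuous Gaussian field on a compact set, with variance at most $1$, then for $v,x\in\mathbb R$ and $y\ge0$,
$$\mathbb P(M\le v)\ge\Phi(x)\quad\Longrightarrow\quad\mathbb P(M\le v+y)\ge\Phi(x+y).$$
Hence the quantile function $g(x)=\inf\{v:\mathbb P(M\le v)\ge\Phi(x)\}$ satisfies
$$M\overset d=g(N),\qquad 0\le g(x+y)-g(x)\le y\quad(y\ge0).\tag{3.1}$$
In particular, $\mathbb Ee^{uM}\le\mathbb Ee^{u(g(0)+N_+)}\le e^{ug(0)}(1+e^{u^2/2})$ for $u>0$. By rescaling, $\mathcal W(\xi,w)$ is always finite, and
$$\mathbb E\sup e^{u\xi-u^2/2}\to0\quad(u\to\infty)\qquad\text{whenever }\max\operatorname{Var}\xi<1.\tag{3.2}$$

We also use the elementary bounds
$$\sum_ix_i-\sum_{i<j}\sqrt{x_ix_j}\le\max_ix_i\le\sum_ix_i,\qquad x_1,\dots,x_n\ge0.\tag{3.3}$$
The lower bound holds because $x_j\le\sqrt{x_ix_j}$ when $x_i$ is the largest term.

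### Proof of Lemma 2.2

By (3.1), the function $h(x)=g(x)-x$ is nonincreasing. A shift of the Gaussian variable gives
$$L(u):=\mathbb Ee^{uM-u^2/2}=\mathbb E\,e^{uN-u^2/2}e^{uh(N)}=\mathbb E\,e^{uh(u+N)}.$$
Restricting the last expectation to $N\le\ln u$, we get
$$\Phi(\ln u)\,e^{uh(u+\ln u)}\le L(u).$$
Take logarithms and put $x=u+\ln u$. Since $x/u=1+O(u^{-1}\ln u)$, this yields
$$xh(x)\le\ln(Cx^\kappa)+o(1),\qquad x\to\infty.\tag{3.4}$$
In particular, $e^{uh(u/3)}=O(u^{3\kappa})$.

For the reverse bound, split the range of $u+N$ at $u/3$ and at $u-\ln u$. After undoing the shift, the lowest range contributes $\mathbb E(e^{ug(N)-u^2/2};N<u/3)\le e^{ug(u/3)-u^2/2}$. Therefore
$$L(u)\le e^{uh(u-\ln u)}+\big(\Psi(\ln u)+e^{-u^2/6}\big)e^{uh(u/3)}=e^{uh(u-\ln u)}+o(1).$$
With $x=u-\ln u$, this gives the reverse of (3.4). Hence $e^{xh(x)}\sim Cx^\kappa$ and $h(x)\to0$.

For large $u$, let $x$ be the largest solution of $g(x)=u$. Then $u=x+h(x)\sim x$, and
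$$\frac{\mathbb P(M>u)}{\Psi(u)}=\frac{\Psi(x)}{\Psi(u)}\sim e^{(u^2-x^2)/2}=e^{xh(x)+h(x)^2/2}\sim Cu^\kappa.\qquad\square$$

### Proof of Lemma 2.3

Self-similarity of the two fBm's gives
$$G_u(\ell,m,b)=\mathcal H_Y^{\gamma_u}[\ell_u,m_u],\qquad \ell_u=\ell u^{2/p},\quad m_u=mu^{2/q},\quad\gamma_u=bu^{2-2\beta/q}.$$
Write $\Lambda(w)=\mathcal W(\sqrt2Y,w)$. By Lemma 2.1, applied in both directions to $\sqrt2Y$ and its translates, $\Lambda(w)$ is unchanged when $w$ is translated.

We first record two consequences. Let $\gamma>0$. Covering $[m,\infty)\times[0,\ell]$, in the coordinates $(t,s)$, by unit squares gives, as in the treatment of Piterbarg constants in [5],
$$0\le\mathcal H_Y^\gamma[\ell,\infty]-\mathcal H_Y^\gamma[\ell,m]\le(\ell+1)\,\mathcal H_Y^0[1,1]\sum_{j\ge0}e^{-\gamma(m+j)^\beta}<\infty.\tag{3.5}$$
Covering $[0,\ell]$ by intervals of length $n$ gives, for $m\in[0,\infty]$,
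$$\mathcal H_Y^\gamma[\ell,m]\le(\ell/n+1)\,\mathcal H_Y^\gamma[n,m].\tag{3.6}$$
By (3.6), as $\ell\to\infty$ the ratio $\mathcal H_Y^\gamma[\ell,m]/\ell$ converges to its infimum over $\ell>0$, which we denote by $\mu(m,\gamma)$. By (3.5),
$$\mu(m,\gamma)\uparrow\mu(\infty,\gamma)=\mathcal M^\gamma_{Y,\beta}<\infty,\qquad m\to\infty.$$
Also, $Y(\cdot,0)$ has the law of $B_p(c_0\,\cdot)$ with $c_0=(c_1^p+|c_3|^p)^{1/p}$. So $\mathcal H_Y^\gamma[\ell,0]=\mathcal H_p[0,c_0\ell]$, and $\mathcal M^\gamma_{Y,\beta}\ge c_0\mathcal H_p>0$.

*Case $\beta=q$.* Here $\gamma_u=b$, and
$$\mu(m_u,b)\le\ell_u^{-1}\mathcal H_Y^b[\ell_u,m_u]\le\ell_u^{-1}\mathcal H_Y^b[\ell_u,\infty].$$
Both bounds tend to $\mathcal M^b_{Y,\beta}$. This constant is a finite limit of convex functions of $b$, hence continuous in $b>0$. If $c_3=0$, independence gives
$$\mathcal H_Y^b[\ell,m]=\mathcal H_p[0,c_1\ell]\;\mathbb E\sup_{t\in[0,c_2m]}e^{\sqrt2B_q(t)-(1+bc_2^{-q})t^q},$$
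and the product formula follows.

*Case $\beta<q$.* Here $\gamma_u\to\infty$. For every $n>0$, by (3.6),
$$\ell_u^{-1}\mathcal H_p[0,c_0\ell_u]\le\ell_u^{-1}\mathcal H_Y^{\gamma_u}[\ell_u,m_u]\le(n^{-1}+\ell_u^{-1})\,\mathcal H_Y^{\gamma_u}[n,\infty].$$
The supremum in the definition of $\mathcal H_Y^\gamma[n,\infty]$ is integrable for $\gamma=1$. By path continuity, it decreases to the supremum over $[0,n]\times\{0\}$ as $\gamma\to\infty$. So the upper bound tends to $\mathcal H_p[0,c_0n]/n$. Letting $n\to\infty$ gives the limit $c_0\mathcal H_p$, which is also the limit of the lower bound.

*Case $\beta>q$.* Here $\gamma_u\to0$. For weights $w_1,w_2$ and a measurable $v\ge0$, we have the averaging inequality
$$w_1\le v*w_2\quad\Longrightarrow\quad\Lambda(w_1)\le\Lambda(w_2)\int v.\tag{3.7}$$
To see this, multiply $w_1(z)\le\int v(y)w_2(z-y)\,dy$ by $e^{\sqrt2Y(z)-\rho(z)}$, move the supremum inside the integral, take expectations, and use translation invariance.

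Let $Q_n=\{(s,t):|c_1s|\le n,\ |c_2t-c_3s|\le n\}$, whose area is $|Q_n|=4n^2/(c_1c_2)$. By translation invariance and independence,
$$A_n:=\frac{\Lambda(1_{Q_n})}{|Q_n|}=c_1c_2\,\frac{\mathcal H_p[0,2n]}{2n}\,\frac{\mathcal H_q[0,2n]}{2n}\longrightarrow A:=c_1c_2\mathcal H_p\mathcal H_q .$$
Take $w(s,t)=e^{-\gamma_ut^\beta}$ on $[0,\ell_u]\times[0,m_u]$, so that $\Lambda(w)=G_u(\ell,m,b)$.

For the lower bound, fix $u$ and choose $k$ such that $Q_k$ contains the support of $w$. Then $1_{Q_{n+k}}*w=\int w$ on $Q_n$, so (3.7) gives $\Lambda(1_{Q_n})\int w\le|Q_{n+k}|\Lambda(w)$. Letting $n\to\infty$, we obtain
$$\Lambda(w)\ge A\int w=A\,\ell_u\int_0^{m_u}e^{-\gamma_ut^\beta}dt .$$
Since $\gamma_um_u^\beta=bm^\beta u^2\to\infty$, the last integral is equivalent to $\Gamma(1/\beta+1)\gamma_u^{-1/\beta}$.

For the upper bound, fix $n$, choose $d$ with $Q_n\subset[-d,d]^2$, and put
$$v(s,t)=|Q_n|^{-1}\,1\{-d\le s\le\ell_u+d,\ t\ge-d\}\,e^{-\gamma_u(t-d)_+^\beta}.$$
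Then $v\ge w(z)/|Q_n|$ on $z-Q_n$ for every $z$, so $w\le v*1_{Q_n}$. By (3.7),
$$\Lambda(w)\le A_n(\ell_u+2d)\big(2d+\Gamma(1/\beta+1)\gamma_u^{-1/\beta}\big).$$
Letting $u\to\infty$ and then $n\to\infty$ shows that $\Lambda(w)\sim A\,\Gamma(1/\beta+1)\,\ell_u\gamma_u^{-1/\beta}$, which is the claim. $\square$

### Proof of Theorem 2.4

Replace $t$ by $T-t$, so that the variance is maximal at $t=0$. Then $f(t):=1-\sigma(t)\sim bt^\beta$ as $t\downarrow0$, and A2 holds with $1-r(z,z')=\rho_0(z-z')(1+o(1))$, where
$$\rho_0(s,t)=|a_1s|^{\alpha_1}+|a_2t-a_3s|^{\alpha_2}.$$
The covariance of $X$ is continuous, since $X$ is Gaussian with continuous paths. For compact $K\subset\mathbf E$ put
$$L_u(K)=\mathbb E\sup_Ke^{uX-u^2/2}.$$
By Lemma 2.2, it suffices to prove that $L_u(\mathbf E)\sim S\mathcal Cu^\kappa$.

*Step 1: choice of the model.* Let $p=\min(\alpha_1,\alpha_2)$, $q=\max(\alpha_1,\alpha_2)$ and
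$$(c_1,c_2,c_3,\lambda)=\begin{cases}(a_1,\ a_2,\ a_3,\ 0),&\alpha_1=\alpha_2,\\ (a_1,\ a_2,\ 0,\ 0),&\alpha_1<\alpha_2,\\ (|a_3|,\ a_1a_2/|a_3|,\ 0,\ a_2/a_3),&\alpha_1>\alpha_2.\end{cases}$$
With these parameters, $\mathcal C(b)$ and $\kappa$ of Lemma 2.3 are exactly the entries of the table in Theorem 2.4. Moreover,
$$\rho_0(s+\lambda t,t)\sim\rho(s,t),\qquad(s,t)\to0.\tag{3.8}$$
(The same reduction is used in [8, 12].) For $p=q$ the two sides are equal. For $p<q$ the left side is $|c_1s|^p+|c_2t+c's|^q$ for some constant $c'$. Then (3.8) follows from $|s|^q=o(|s|^p)$ and the inequality $\big||x+y|^q-|x|^q\big|\le\varepsilon|x|^q+C_\varepsilon|y|^q$, valid for every $\varepsilon>0$.

Put $\tilde Y(s,t)=Y(s-\lambda t,t)$ and $\tilde\rho(s,t)=\rho(s-\lambda t,t)$, so that $\tilde\rho\sim\rho_0$ at the origin.

*Step 2: short intervals.* Fix $\varepsilon\in(0,1)$. For $z=(s,t)$ and $z'=(s',t')$ we have
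$$\mathbb E(X(z)-X(z'))^2=2\sigma(t)\sigma(t')(1-r(z,z'))+(f(t)-f(t'))^2.$$
Hence there is $\delta\in(0,T)$ such that, whenever $|s-s'|\le\delta$ and $t,t'\le\delta$,
$$2(1-\varepsilon)\tilde\rho(z-z')\le\mathbb E(X(z)-X(z'))^2\le2(1+\varepsilon)\tilde\rho(z-z')+(f(t)-f(t'))^2,\tag{3.9}$$
$$(1-\varepsilon)bt^\beta\le f(t)\le(1+\varepsilon)bt^\beta,\qquad f(t)\le\varepsilon .$$
Set
$$u_\pm=u\sqrt{1\pm\varepsilon},\qquad b_-=b\,\frac{1+\varepsilon}{1-\varepsilon},\qquad b_+=b\,\frac{(1-\varepsilon)^2}{1+\varepsilon}.$$

Let $I\subset[0,S]$ be a closed interval of length $\ell\in(0,\delta]$. Let $K=I\times[0,\eta]$, where $0<\eta\le\delta$ and $|\lambda|\eta<\ell$. The image of $K$ under $(s,t)\mapsto(s-\lambda t,t)$ lies between two rectangles $I_\pm\times[0,\eta]$ with $|I_\pm|=\ell\pm|\lambda|\eta$. By Lemma 2.1, the horizontal position of these rectangles is irrelevant. Since $1-\sigma^2=2f-f^2$,
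$$L_u(K)=\mathcal W(uX,w),\qquad w=e^{-u^2f+u^2f^2/2}\,1_K .$$

By (3.9), Lemma 2.1 compares $uX$ from below with $\sqrt2u_-\tilde Y$. As $w\ge e^{-b_-u_-^2t^\beta}$ on $K$, we get
$$L_u(K)\ge G_{u_-}(\ell-|\lambda|\eta,\eta,b_-).\tag{3.10}$$
From above, it compares $uX$ with $\sqrt2u_+\tilde Y+ufN$. The terms $u^2f^2/2$ cancel, leaving
$$L_u(K)\le\mathbb E\sup_K\exp\big(\sqrt2u_+\tilde Y-u_+^2\tilde\rho+uf\cdot(N-u)\big).$$
On $K$,
$$uf\cdot(N-u)=-(1-\varepsilon)u^2f+uf\cdot(N-\varepsilon u)\le-b_+u_+^2t^\beta+\varepsilon u(N-\varepsilon u)_+ .$$
Since $N$ is independent of $\tilde Y$ and $\mathbb Ee^{\varepsilon u(N-\varepsilon u)_+}\le1+e^{-\varepsilon^2u^2/2}$, it follows that
$$L_u(K)\le\big(1+e^{-\varepsilon^2u^2/2}\big)\,G_{u_+}(\ell+|\lambda|\eta,\eta,b_+).\tag{3.11}$$

On $I\times[\eta,T]$ the maximal variance is less than $1$, so $L_u(I\times[0,T])=L_u(K)+o(1)$ by (3.2). Apply Lemma 2.3 to (3.10) and (3.11), and then let $\eta\downarrow0$. This gives
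$$\ell\,\mathcal C_-\le\liminf_{u\to\infty}\frac{L_u(I\times[0,T])}{u^\kappa}\le\limsup_{u\to\infty}\frac{L_u(I\times[0,T])}{u^\kappa}\le\ell\,\mathcal C_+,\tag{3.12}$$
where $\mathcal C_\pm=(1\pm\varepsilon)^{\kappa/2}\mathcal C(b_\pm)$.

*Step 3: the whole rectangle.* Divide $[0,S]$ into finitely many intervals of length at most $\delta$. The upper bounds in (3.3) and (3.12) give
$$\limsup_{u\to\infty}u^{-\kappa}L_u(\mathbf E)\le S\mathcal C_+.$$

Next shrink these intervals to disjoint closed intervals $I_1,\dots,I_n$ of total length $(1-\varepsilon)S$, and put $\mathbf E_i=I_i\times[0,T]$. By (3.3),
$$L_u(\mathbf E)\ge\sum_iL_u(\mathbf E_i)-\sum_{i<j}\mathbb E\sup_{(z,z')\in\mathbf E_i\times\mathbf E_j}e^{u(X(z)+X(z'))/2-u^2/2}.$$
The variance of $(X(z)+X(z'))/2$ is at most $1$. Equality requires $t=t'=0$ and $r(z,z')=1$, and then $s=s'$ by A2. So its maximum on the compact set $\mathbf E_i\times\mathbf E_j$ is less than $1$. By (3.2), each subtracted term tends to $0$, and their number does not depend on $u$. Therefore
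$$\liminf_{u\to\infty}u^{-\kappa}L_u(\mathbf E)\ge(1-\varepsilon)S\mathcal C_-.$$

As $\varepsilon\downarrow0$, both $\mathcal C_+$ and $\mathcal C_-$ tend to $\mathcal C(b)$. Hence $L_u(\mathbf E)\sim S\mathcal C(b)u^\kappa$, and Lemma 2.2 completes the proof. $\square$

## Appendix

**Proof of Lemma 2.1.** We use Gaussian interpolation, as in [10]. By continuity and monotone convergence, we may assume that $K=\{z_1,\dots,z_n\}$. Take $\xi$ and $\zeta$ independent, and write $\xi_i=\xi(z_i)$, $\zeta_i=\zeta(z_i)$ and $\Delta_{ij}=\mathbb E\zeta_i\zeta_j-\mathbb E\xi_i\xi_j$. The hypothesis says that $\Delta_{ii}+\Delta_{jj}-2\Delta_{ij}\ge0$.

For $\theta>1$, let $\varphi(x)=(\sum_ie^{\theta x_i})^{1/\theta}$. This function and its first two derivatives grow at most exponentially. Direct differentiation gives
$$\sum_j\partial_{ij}\varphi=\partial_i\varphi,\qquad \partial_{ij}\varphi=(1-\theta)e^{\theta(x_i+x_j)}\varphi^{1-2\theta}\le0\quad(i\ne j).$$
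For $\tau\in[0,1]$ put
$$V_i(\tau)=\sqrt{1-\tau}\,\xi_i+\sqrt\tau\,\zeta_i-\tfrac12\big(\operatorname{Var}\xi_i+\tau\Delta_{ii}\big)+\ln w(z_i).$$
Gaussian integration by parts gives, for $0<\tau<1$,
$$\begin{aligned}\frac d{d\tau}\mathbb E\varphi(V)&=\frac12\sum_{i,j}\Delta_{ij}\,\mathbb E\partial_{ij}\varphi(V)-\frac12\sum_i\Delta_{ii}\,\mathbb E\partial_i\varphi(V)\\&=-\frac14\sum_{i\ne j}(\Delta_{ii}+\Delta_{jj}-2\Delta_{ij})\,\mathbb E\partial_{ij}\varphi(V)\ge0 .\end{aligned}$$
Thus $\mathbb E\varphi(V(0))\le\mathbb E\varphi(V(1))$. Since $\max_ie^{x_i}\le\varphi(x)\le n^{1/\theta}\max_ie^{x_i}$, the claim follows as $\theta\to\infty$. $\square$

**Existence and positivity of $\mathcal H_\alpha$.** By Lemma 2.1 and covering, $\mathcal H_\alpha[0,\ell]\le(\ell/n+1)\mathcal H_\alpha[0,n]$ for all $\ell,n>0$. So the limit exists and is finite.

For $k>0$, put $x_i=e^{\sqrt2B_\alpha(ik)-(ik)^\alpha}$, $i=1,\dots,n$. Then $\mathbb Ex_i=1$ and $\mathbb E\sqrt{x_ix_j}=e^{-(k|i-j|)^\alpha/4}$. By (3.3),
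$$\mathcal H_\alpha[0,nk]\ge n\Big(1-\sum_{j\ge1}e^{-(jk)^\alpha/4}\Big).$$
The bracket is positive for large $k$, and hence $\mathcal H_\alpha>0$. $\square$
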